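\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bG}{\bar{G}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dt}{\frac{d}{d\tau}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Knudsen rate for the Landau equation]{Optimal Knudsen rate of convergence to rarefaction waves of arbitrary strength for the Landau equation}
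\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Euler limit of the one-dimensional Landau equation, Coulomb potential included, towards a centered rarefaction wave without vacuum. The strength of the wave is arbitrary. For every small Knudsen number $\epsilon$ we construct a global solution, with local Maxwellian initial data, which stays within $C\epsilon^{1/2}$ of the wave uniformly away from $t=0$. We also prove that no solution, whatever its initial data, approximates the wave at a better rate. The best earlier rate, due to Duan, Yang and Yu, was $\epsilon^{1/3}|\ln\epsilon|$, for weak waves. The proof uses a profile with viscous corners, a velocity weight adapted to large variations of the temperature, and a time-weighted energy estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

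The Landau equation describes a plasma in which grazing collisions dominate. Its theory near a global Maxwellian rests on the work of Degond-Lemou \cite{DL} and Guo \cite{Guo}, and has been extended in many directions, for instance by Strain-Guo \cite{SG} and Carrapatoso-Mischler \cite{CM1}. Solutions that join two different Maxwellians are less well understood. Duan-Yu \cite{DY} proved the stability of weak rarefaction waves, and Duan-Yang-Yu \cite{DYY} justified the hydrodynamic limit to such waves with the rate $\epsilon^{1/3}|\ln\epsilon|$. In this paper we find the best possible rate in that limit, and we remove the assumption that the wave is weak.

\subsection{Problem}
The equation under study is
\begin{equation}\label{landau}
\partial_tF+v_1\partial_xF=\frac1\epsilon Q(F,F),\qquad t>0,\quad x\in\R,\quad v\in\R^3,
\end{equation}
where $\epsilon>0$ is the Knudsen number and
\begin{gather*}
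Q(F_1,F_2)=\nabla_v\cdot\big\{(\Phi*F_1)\nabla_vF_2-(\beta*F_1)F_2\big\},\\
\Phi(v)=|v|^\gamma(|v|^2I-v\otimes v),\qquad \beta=\nabla\cdot\Phi=-2|v|^\gamma v .
\end{gather*}
We allow $-3\le\gamma\le1$; the Coulomb case is $\gamma=-3$. With the collision invariants $\psi=(1,v,\frac12|v|^2)$, the fluid state of $F$ and its Maxwellian are
\[
U=\int\psi F\,dv=\Big(\rho,\ \rho u,\ \frac32\rho\theta+\frac12\rho|u|^2\Big),\qquad
M_U=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-u|^2/2\theta}.
\]
Components of such vectors are numbered $0,\dots,4$. The gas constant is $1$, so that the pressure is $p=\rho\theta$ and the temperature of \cite{DYY} is $\frac32\theta$. The formal limit of \eqref{landau} as $\epsilon\to0$ is the Euler system
\begin{equation}\label{euler}
U_t+A(U)_x=0,\qquad A(U)=\int v_1\psi M_U\,dv=u_1U+p\,(0,1,0,0,u_1).
\end{equation}

\subsection{Macro-micro decomposition}
Following Liu-Yu \cite{LY} and Liu-Yang-Yu \cite{LYY}, write $F=M_U+G$. Then $G$ is \emph{microscopic}, that is, $\int\psi G\,dv=0$. Let $M_U'$ be the derivative of $M_U$ with respect to $U$, and put
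\[
L_Uk=Q(M_U,k)+Q(k,M_U),\qquad \cV k=\int v_1\psi k\,dv,\qquad \cB_U=v_1M_U'-M_U'A'(U).
\]
For $\varphi\in\R^5$ we have $\int\psi M_U'\varphi\,dv=\varphi$ and $L_UM_U'\varphi=0$. The functions $L_Uk$ and $\cB_U\varphi$ are microscopic. With $V=(v-u)/\sqrt\theta$,
\begin{equation}\label{burnett}
\cB_U\varphi=M_U\Big\{\sum_{j=1}^3\Big(V_1V_j-\frac{\delta_{1j}}3|V|^2\Big)du_j\,\varphi+\frac{V_1(|V|^2-5)}{2\sqrt\theta}\,d\theta\,\varphi\Big\},
\end{equation}
where $du_j$ and $d\theta$ are the differentials of $u_j$ and $\theta$ as functions of $U$.

The entropy is $\eta(U)=\rho\ln(\rho\theta^{-3/2})$, with flux $J=u_1\eta$. Since $\ln M_U-\psi\cdot\eta'(U)$ is a constant,
\begin{equation}\label{Mprime}
M_U'\varphi=M_U\,\psi\cdot\eta''(U)\varphi .
\end{equation}
Hence $\eta''$ is positive definite and $\eta''A'$ is symmetric. We write $\Sigma(U)=\theta\,\eta''(U)$.

\subsection{Rarefaction wave and its smooth approximation}
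Let $\mathsf c=\sqrt{5\theta/3}$ be the sound speed. Fix a left state with $\rho_->0$, $\theta_->0$ and velocity $(u_-,0,0)$, and put $\omega_-=u_-+\mathsf c_-$. The $3$-rarefaction curve $\cR(\omega)$ issuing from this state is
\begin{equation}\label{curve}
\mathsf c=\mathsf c_-+\tfrac14(\omega-\omega_-),\qquad u=\big(u_-+\tfrac34(\omega-\omega_-),0,0\big),\qquad \rho=\rho_-(\mathsf c/\mathsf c_-)^3 .
\end{equation}
Fix \emph{any} $\omega_+>\omega_-$. The centered $3$-rarefaction wave of \eqref{euler} is
\[
U^R(x/t)=\cR\big(\omega^R(x/t)\big),\qquad \omega^R(s)=\max\{\omega_-,\min\{s,\omega_+\}\}.
\]
The $1$-waves follow from the reflection $(x,v_1)\to(-x,-v_1)$.

The number $\omega=u_1+\mathsf c$ is a simple eigenvalue of $A'(\cR(\omega))$. Its right and left eigenvectors are $r=\cR'(\omega)$ and $\ell=\eta''r/(\eta''r\cdot r)$. By Lemma \ref{lem.inv}, there is a unique microscopic $G^\sharp(\omega)$ with
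\begin{equation}\label{Gsharp}
L_{\cR(\omega)}G^\sharp=\cB_{\cR(\omega)}r,\qquad\text{and}\qquad \nu(\omega):=-\ell\cdot\cV G^\sharp>0 .
\end{equation}
The coefficient $\nu$ is the diffusivity of sound. Put $\nu_\pm=\nu(\omega_\pm)$ and
\[
\Omega(s)=-\frac{e^{-s^2/2}}{\int_{-\infty}^se^{-s'^2/2}ds'},\qquad
w^\pm(\tau,y)=\omega_\pm\pm\sqrt{\frac{2\nu_\pm}{\tau}}\;\Omega\Big(\pm\frac{y-\omega_\pm\tau}{\sqrt{2\nu_\pm\tau}}\Big).
\]
Each $w^\pm$ solves the Burgers equation with viscosity $\nu_\pm$ and rounds off one corner of $\omega^R(y/\tau)$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ to the left of the middle third of $[\omega_-,\omega_+]$ and to $1$ to the right of it. Our smooth approximation of $\omega^R(y/\tau)$ is
\begin{equation}\label{w}
w(\tau,y)=\big(1-\vartheta(y/\tau)\big)w^-(\tau,y)+\vartheta(y/\tau)\,w^+(\tau,y).
\end{equation}

\subsection{Main results}
For $q>0$ let $\mu_q=e^{-q|v|^2/2}$, and let $X_q$ be the space with norm $|k|_{X_q}=|k/\sqrt{\mu_q}|_{L^2_v}$. We abbreviate $H^j(\R;X_q)$ to $H^jX_q$, and likewise for other spaces. The admissible exponents are those below
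\[
q_*=\min_{\cR([\omega_-,\omega_+])}\ \frac{4}{2\theta+|u|^2}.
\]

\begin{theorem}\label{thm1}
Let $-3\le\gamma\le1$, let $\omega_+>\omega_-$ be arbitrary, and let $0<q<q_1<q_*$. There are constants $T_*\ge1$ and $C$ with the following property. Let $\epsilon>0$, $\delta\ge T_*\epsilon$ and $T=\delta/\epsilon$. Consider initial data
\begin{equation}\label{data}
F(0,x,v)=M_{\cR(w(T,\,x/\epsilon))}(v)+f_0(x/\epsilon,v)\ge0,
\end{equation}
where $f_0=0$ or, more generally, $f_0(y,v)$ satisfies
\begin{equation}\label{f0}
\|f_0\|_{L^2X_{q_1}}\le T^{-1/2},\qquad \|\partial_yf_0\|_{H^1X_{q_1}}\le T^{-1}.
\end{equation}
Then \eqref{landau} has a global solution $F\ge0$, unique in the class \eqref{class} with exponent $q_1$, and the following hold.
\begin{itemize}
\item[(a)] In the variables $(\tau,y)=((t+\delta)/\epsilon,\,x/\epsilon)$, the functionals \eqref{ED} with exponent $q$ satisfy
\begin{equation}\label{energy}
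\sup_{\tau\ge T}\big\{\cE_0+\min(\tau,T^2)\,\cE_1\big\}+\int_T^\infty(\cD_0+\cD_1)\,d\tau\le\frac CT .
\end{equation}
\item[(b)] For all $t>0$,
\begin{equation}\label{rate}
\big\|F(t)-M_{U^R(x/t)}\big\|_{L^\infty_xX_q}\le C\Big(\frac{\delta}{t+\delta}+\frac\epsilon\delta\Big),
\end{equation}
and the left side tends to $0$ as $t\to\infty$.
\end{itemize}
In particular, if $l>0$ and $\epsilon\le l/T_*^2$, the choice $\delta=\sqrt{\epsilon l}$ gives
\begin{equation}\label{sharp}
\sup_{t\ge l}\big\|F(t)-M_{U^R(x/t)}\big\|_{L^\infty_xX_q}\le 2C\sqrt{\epsilon/l}.
\end{equation}
\end{theorem}

The second theorem shows that \eqref{sharp} is optimal in both $\epsilon$ and $l$. A \emph{weak solution} is a solution in the sense of distributions, with $Q(F,F)$ read as $\nabla_v^2:((\Phi*F)F)-2\nabla_v\cdot((\beta*F)F)$.

\begin{theorem}\label{thm2}
Let $-3\le\gamma\le1$, $\omega_+>\omega_-$ and $0<q<q_*$. There are $c,\epsilon_0>0$ such that, if $0<\epsilon\le\epsilon_0l$, every weak solution $F\in L^\infty((l,2l)\times\R;X_q)$ of \eqref{landau} satisfies
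\[
\operatorname*{ess\,sup}_{l<t<2l}\big\|F(t)-M_{U^R(x/t)}\big\|_{L^\infty_xX_q}\ge c\sqrt{\epsilon/l}.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DYY} concerns $-3\le\gamma<-2$ and weak waves near $(\rho,u,\theta)=(1,0,1)$, and measures the error in $L^\infty_xX_1$. For those waves $q_*$ is close to $2$, so $q=1$ is allowed here. With $\delta=\sqrt\epsilon$, estimate \eqref{rate} replaces the rate $\epsilon^{1/3}|\ln\epsilon|$ by $\epsilon^{1/2}$, in the same norm and on the same time intervals $[l,\infty)$.
\end{remark}

\begin{remark}
The ratio $\theta_+/\theta_-$ is unrestricted. For fixed $\epsilon$ and $\delta$, Theorem \ref{thm1} gives the time-asymptotic stability of rarefaction waves of arbitrary strength under small perturbations in $H^2X_{q_1}$.
\end{remark}

\begin{remark}
As in \cite{DYY}, the data in Theorem \ref{thm1} are well prepared and depend on $\epsilon$. They have width $\delta$, but their shape is given by \eqref{w} rather than by a hyperbolic tangent. We prove no upper bound for discontinuous Riemann data or for waves that reach the vacuum. The lower bound holds for all data.
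\end{remark}

\subsection{Relevant literature}
For the compressible Navier-Stokes system, Xin \cite{Xin} obtained the vanishing viscosity limit to rarefaction waves with the rate $\epsilon^{1/4}|\ln\epsilon|$. For the hard-sphere Boltzmann equation, Xin-Zeng \cite{XZ} obtained $\epsilon^{1/5}|\ln\epsilon|$ and Li \cite{Li} obtained $\epsilon^{1/3}|\ln\epsilon|^2$. Wang-Wang-Zhou \cite{WWZ} treated planar waves in three dimensions under a restriction on the temperature. Composite Riemann solutions were studied by Huang-Wang-Wang-Yang \cite{HWWY} and recently by Choe-Kang-Kim \cite{CKK}.

For Landau collisions, the closest work is \cite{DYY}. Wang-Xu-Yang-Zhong \cite{WXYZ} extended the limit to weak rarefaction waves of the Vlasov-Maxwell-Landau system, on finite time intervals and at a slower rate. Shock profiles were constructed by Albritton-Bedrossian-Novack \cite{ABN}, and entropy waves were studied by Duan-Huang-Li-Xu \cite{DHLX}.

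Large-time behavior is a related question. Hattori-Nishihara \cite{HN} analyzed the corners of the Burgers rarefaction wave. Szepessy-Zumbrun \cite{SZ} and Liu-Yu \cite{LY2} gave pointwise descriptions for viscous systems. He-Huang-Liu-Xu \cite{HHLX1,HHLX2} recently obtained algebraic decay towards weak rarefaction waves by energy methods, for the isentropic Navier-Stokes system and for general viscous systems. Strong rarefaction waves of the Navier-Stokes system were treated by Nishihara-Yang-Zhao \cite{NYZ}. We know of no earlier result for the Landau or Boltzmann equation that gives the rate $\epsilon^{1/2}$ or a lower bound, or that treats rarefaction waves with an arbitrary temperature ratio.

\subsection{Main strategy of the proof}
We scale $\epsilon$ to $1$, so that the evolution starts at the large time $T=\delta/\epsilon$. There are three ingredients.

First, we correct the profile so that its macroscopic residual is $O(\tau^{-3/2})$ in $L^2$. The Burgers viscosity removes the part of the viscous error along $r$, and a term proportional to $w_y$ removes the rest. Viscous Burgers profiles were used in \cite{HN,SZ,LY2}, and the microscopic correction comes from Liu-Yang-Yu-Zhao \cite{LYYZ}. The perturbation is then $O(T^{-1/2})$ in $L^2$ for all time.

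Second, we estimate the derivative of the perturbation with the time weight $\min(\tau,T^2)$, the largest that our bound on the quadratic terms permits. For $\tau\ge T^2$ this gives the size $T^{-1}=\epsilon/\delta$ in $L^\infty$. The smoothing itself costs $\delta$, and the two errors balance at $\delta=\sqrt\epsilon$.

Third, a strong wave is not close to any global Maxwellian, while the weight $1/M_U$ makes the transport term grow like $|v|^3$. We use the weight
\[
W=\frac{1}{\theta^{-1}M_U+\kappa\mu_{q/2}}+\frac{\kappa}{\mu_q},\qquad 0<\kappa\ll1.
\]
It is almost $\theta/M_U$ for bounded $v$ and almost independent of $U$ for large $v$. The operator $L_U$ remains coercive, and the macroscopic and microscopic parts are orthogonal up to $O(\sqrt\kappa)$. This choice is inspired by the decomposition of Caflisch \cite{Caf} and by the modified weights of Carrapatoso-Mischler \cite{CM2}. We combine it with the relative entropy used in \cite{KMN,LYYZ}, a compensating functional in the manner of Kawashima \cite{Kaw}, and a transversality weight in the manner of Goodman \cite{Goo}; see also \cite{HHLX2} for such weights on rarefaction waves.

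For Theorem \ref{thm2} we test the equation in a layer of width $\sqrt\epsilon$ around one edge of the fan. A solution within $o(\sqrt\epsilon)$ of $M_{U^R}$ would make a function with a corner solve a viscous Burgers equation, which is impossible.

\subsection{Organization of the paper}
Section \ref{sec2} derives the perturbation system and fixes the norms. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} proves the two theorems. The estimates on the collision operator and on the profile, together with local existence, are proved in Section \ref{sec5}, which does not depend on Sections \ref{sec3} and \ref{sec4}.

\section{Reformulation of the problem}\label{sec2}

\subsection{Scaling and reformulation}
In the variables $\tau=(t+\delta)/\epsilon\ge T$ and $y=x/\epsilon$, equation \eqref{landau} reads $F_\tau+v_1F_y=Q(F,F)$. Equivalently,
\begin{equation}\label{UG}
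\begin{cases}
U_\tau+A(U)_y+\cV G_y=0,\\
G_\tau+v_1G_y-M_U'\cV G_y+\cB_UU_y-L_UG-Q(G,G)=0.
\end{cases}
\end{equation}
By the definition of $\nu$, the vector $\cV G^\sharp+\nu r$ is orthogonal to $\ell$. So there is a unique smooth $U^\sharp(\omega)$ with
\begin{equation}\label{Usharp}
\big(A'(\cR(\omega))-\omega\big)U^\sharp=-\cV G^\sharp-\nu r,\qquad \ell\cdot U^\sharp=0 .
\end{equation}
The approximate solution is
\[
\bU=\cR(w)+U^\sharp(w)w_y,\qquad \bG=G^\sharp(w)w_y,\qquad \bar F=M_{\bU}+\bG .
\]
We denote by $S_0$ and $S_1$ the left sides of the two equations in \eqref{UG}, evaluated at $(\bU,\bG)$. The perturbation is
\[
\tU=U-\bU,\qquad g=G-\bG,
\]
and $\tilde\rho=\rho-\bar\rho$, and so on. It solves the system
\begin{equation}\label{lin}
\begin{cases}
\varphi_\tau+A'(U)\varphi_y+\cV k_y=a,\\
k_\tau+v_1k_y-M_U'\cV k_y+\cB_U\varphi_y-L_Uk=b,
\end{cases}
\end{equation}
with $(\varphi,k)=(\tU,g)$ and with the sources
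\begin{equation}\label{ab0}
\begin{aligned}
a_0&=-\big(A'(U)-A'(\bU)\big)\bU_y-S_0,\\
b_0&=Q(g,g)+Q(\bG,g)+Q(g,\bG)+(L_U-L_{\bU})\bG\\
&\quad-(\cB_U-\cB_{\bU})\bU_y+(M_U'-M_{\bU}')\cV\bG_y-S_1 .
\end{aligned}
\end{equation}
If $(\varphi,k)$ solves \eqref{lin}, then $(\varphi_y,k_y)$ solves the same system with the sources
\begin{equation}\label{abplus}
a^+=a_y-(A'(U))_y\varphi_y,\qquad b^+=b_y+(M_U')_y\cV k_y-(\cB_U)_y\varphi_y+(L_U)_yk .
\end{equation}
We write $(a_1,b_1)=(a_0^+,b_0^+)$ for the sources of $(\tU_y,g_y)$.

\subsection{Notations and norms}
For $Z\in\R^3$ put $|Z|_v^2=\jv^\gamma(|Z|^2+|v\times Z|^2)$, where $\jv=(1+|v|^2)^{1/2}$. The dissipation norm of \cite{Guo} is equivalent to
\[
|h|_\sigma^2=\int\big(|\nabla_vh|_v^2+\jv^{\gamma+2}h^2\big)dv .
\]
The spaces $D_q$ and $D_q'$, and an auxiliary norm, are defined by
\[
|k|_{D_q}=\Big|\frac{k}{\sqrt{\mu_q}}\Big|_\sigma,\qquad |b|_{D_q'}=\sup_{|k|_{D_q}\le1}\int\frac{bk}{\mu_q}\,dv,\qquad |k|_*=|e^{|v|}k|_{L^2_v}.
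\]
The norm $|k|_*$ bounds every polynomial moment of $k$, and it is bounded by a multiple of $|k|_{X_q}$ and of $|k|_{D_q}$. The norm $|b|_{D_q'}$ bounds every polynomial moment of $b$. For $q<q'$ we have $D_{q'}\subset D_q$ and $|\jv^nk|_{X_q}\le C_n|k|_{D_{q'}}$.

Given $q<q_*$, we let $\cK$ be a compact neighborhood of $\cR([\omega_-,\omega_+])$ on which $\rho>0$, $\theta>0$ and
\begin{equation}\label{K}
q(2\theta+|u|^2)<4 .
\end{equation}
On $\cK$ the map $U\mapsto M_U/\sqrt{\mu_q}$ is smooth with values in the Schwartz class. We drop the index $q$ when it is fixed, and $\|\cdot\|$ is the norm of $L^2(\R_y)$. Constants $C$ and $c$ may depend on $\gamma$, on the wave and on the exponents, but not on $\tau$, $T$ or $\epsilon$.

Solutions are sought in the class
\begin{equation}\label{class}
F-\bar F\in\cX(I):=C(I;H^2X)\cap L^2(I;H^2D)\qquad\text{for every compact time interval } I.
\end{equation}
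The energy and dissipation functionals are, for $j=0,1$,
\begin{equation}\label{ED}
\cE_j=\|\partial_y^j\tU\|_{H^1}^2+\|\partial_y^jg\|_{H^1X}^2,\qquad
\cD_j=\|\partial_y^{j+1}\tU\|^2+\|\partial_y^jg\|_{H^1D}^2 .
\end{equation}
We also put $\cG=\int w_y|\tU|^2dy$.

\section{A priori estimates}\label{sec3}

Fix $q<q_*$. We consider a solution in the class \eqref{class} on $[T,\tau_1]$ under the a priori assumption
\begin{equation}\label{apriori}
T^{-1}+\sup_{T\le\tau\le\tau_1}\big(\|\tU\|_{H^2}+\|g\|_{H^2X}\big)\le\varsigma .
\end{equation}
Here $\varsigma$ is a small constant, and the constants $C,c$ do not depend on it. By Lemma \ref{lem.res}, for $0\le j\le2$,
\begin{equation}\label{prof}
\begin{gathered}
|\partial_y^{j+1}\bU|+|\partial_y^j\bG|_D\le C\tau^{-1-j/2},\qquad |\bU_{yy}|\le C\tau^{-1}\sqrt{w_y}+C\tau^{-2},\\
\|\partial_y^jS_0\|\le C\tau^{-3/2-j/2},\qquad \|\partial_y^jS_1\|_{L^2D'}\le C\tau^{-1-j/2}.
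\end{gathered}
\end{equation}
Sobolev's inequality and the first equation of \eqref{UG} give $U\in\cK$ and
\begin{equation}\label{sob}
\begin{gathered}
|\tU|+|\tU_y|+|g|_X+|g_y|_X\le C\varsigma,\qquad \|g\|_{L^\infty D}^2\le C\cD_0,\\
\Lambda:=|U_\tau|+|U_y|\le C\big(\tau^{-1}+|\tU_y|+|g_y|_*\big)\le C\varsigma .
\end{gathered}
\end{equation}
Collision terms will always be estimated by Lemma \ref{lem.Q}:
\begin{equation}\label{Qest}
|Q(F_1,F_2)|_{D'}\le C|F_1|_*|F_2|_D .
\end{equation}

\subsection{The linear estimate}
The following estimate will be applied to $(\tU,g)$ and to $(\tU_y,g_y)$. The term with $\Sigma$ in it will cancel against the macroscopic energy.

\begin{proposition}\label{prop.lin}
For each $c_0>0$ there is $\Lambda_0\in(0,1)$ with the following property. Let $U$ take values in $\cK$, with $\Lambda\le\Lambda_0$. Let
\[
\varphi\in C_\tau H^1,\qquad k\in C_\tau H^1X\cap L^2_\tau H^1D,\qquad k\ \text{microscopic},
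\]
solve \eqref{lin} with $a\in L^2_\tau H^1$ and $b\in L^2_\tau H^1D'$. Then there is a functional $\cH[\varphi,k]$ such that
\begin{gather}
\cH+c_0\|\varphi\|^2\approx\|\varphi\|_{H^1}^2+\|k\|_{H^1X}^2,\label{equiv}\\
\dt\cH+\int\Sigma(U)\varphi_y\cdot\cV k\,dy+c\,\cD\le C\big(\|a\|_{H^1}^2+\|b\|_{H^1D'}^2+\|\Lambda\varphi\|^2\big),\label{linest}
\end{gather}
where $\cD=\|\varphi_y\|^2+\|k\|_{H^1D}^2$.
\end{proposition}

\begin{proof}
We use the weight $W$ and the norm $[\,\cdot\,]$ of Lemma \ref{lem.W}. Until $\kappa$ is fixed, only the constants written $C_\kappa$ depend on it. The energy identities below are justified in Subsection \ref{sec.local}.

\emph{Step 1.} Test the second equation of \eqref{lin} with $kW$. We apply \eqref{orth1} to the terms with $M_U'$ and $\cB_U$. Since $k$ is microscopic, \eqref{Mprime} shows that the main term in \eqref{orth1} is zero for the first and is $\Sigma\varphi_y\cdot\cV k$ for the second. The collision term is bounded by \eqref{coer}, and the derivatives of $W$ by Lemma \ref{lem.W}(iv). Thus
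\begin{multline}\label{step1}
\frac12\dt\iint k^2W+\int\Sigma\varphi_y\cdot\cV k+c\int[k]^2\\
\le C\sqrt\kappa\int[k]\big(|\varphi_y|+[k_y]\big)+C_\kappa\big(\|b\|_{L^2D'}\cD^{1/2}+\Lambda_0\cD\big).
\end{multline}

\emph{Step 2.} Put $h=M_U'\varphi_y+k_y$. The system for $(\varphi_y,k_y)$ and the definition of $\cB_U$ give
\[
h_\tau+v_1h_y-L_Uk_y=M_U'a^++b^++\big((\partial_\tau+v_1\partial_y)M_U'\big)\varphi_y .
\]
By \eqref{abplus}, the norm of the right side in $L^2D'$ is at most $C(\|a_y\|+\|b_y\|_{L^2D'}+\Lambda_0\cD^{1/2})$. Also $\|h\|_{L^2D}\le C\cD^{1/2}$. Testing with $hW$ and using \eqref{coer} and \eqref{orth2}, we get
\begin{multline}\label{step2}
\frac12\dt\iint h^2W+c\int[k_y]^2\\
\le C\sqrt\kappa\int[k_y]|\varphi_y|+C_\kappa\big((\|a_y\|+\|b_y\|_{L^2D'})\cD^{1/2}+\Lambda_0\cD\big).
\end{multline}

\emph{Step 3.} Let $(\dot\rho,\dot u,\dot\theta)=(d\rho\,\varphi_y,\,du\,\varphi_y,\,d\theta\,\varphi_y)$ and
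\begin{gather*}
\cI_1=\int\eta''(U)\varphi_y\cdot\cV k\,dy,\qquad \cI_2=\int(du_1\,\varphi)\,\dot\rho\,dy,\\
\mathcal N^2=\int\big([k]^2+[k_y]^2\big)dy+\|a\|^2+\|b\|_{L^2D'}^2+\|\Lambda\varphi\|^2 .
\end{gather*}
The moments of $k$ and of $L_Uk$ are bounded by $C|k|_{D_{q/2}}\le C[k]$. Hence \eqref{lin} gives
\[
\|\varphi_\tau+A'\varphi_y\|+\|\partial_\tau\cV k+\cV\cB_U\varphi_y\|\le C\mathcal N .
\]
By \eqref{Mprime} and \eqref{burnett},
\[
\eta''\varphi_y\cdot\cV\cB_U\varphi_y=\int\frac{|\cB_U\varphi_y|^2}{M_U}\,dv\ge c\big(|\dot u|^2+\dot\theta^2\big).
\]
Moreover $du_1A'=u_1du_1+d\theta+\frac\theta\rho d\rho$ and $d\rho\,A'=u_1d\rho+\rho\,du_1$. We differentiate $\cI_1$ and $\cI_2$ and integrate by parts the terms containing $\varphi_{y\tau}$. This gives
\begin{gather*}
\dt\cI_1+c\|(\dot u,\dot\theta)\|^2\le C\mathcal N(\|\varphi_y\|+\mathcal N),\\
\dt\cI_2+\int\Big(\frac\theta\rho\dot\rho^2+\dot\rho\dot\theta-\rho\dot u_1^2\Big)dy\le C\mathcal N(\|\varphi_y\|+\mathcal N).
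\end{gather*}
Adding a small multiple of $\cI_2$ to $\cI_1$, we obtain a functional $\cI$ with
\begin{equation}\label{step3}
\dt\cI+c\|\varphi_y\|^2\le C\mathcal N^2,\qquad |\cI|\le C(\|\varphi\|+\|\cV k\|)\|\varphi_y\| .
\end{equation}

\emph{Step 4.} Set $\cH=\frac12\iint(k^2+h^2)W+\lambda\cI$. Since $W\ge c/\mu_{q/2}$ and $\varphi_y=\int\psi h\,dv$, we have $\iint(k^2+h^2)W\ge c(\|\cV k\|^2+\|\varphi_y\|^2)$. Choose $\lambda$ small, independently of $\kappa$, so that
\[
\lambda|\cI|\le\frac14\iint(k^2+h^2)W+\frac{c_0}2\|\varphi\|^2
\]
and so that the terms $[k]^2+[k_y]^2$ in $\lambda C\mathcal N^2$ are absorbed by \eqref{step1} and \eqref{step2}. Next fix $\kappa$ so small that the terms with $\sqrt\kappa$ are absorbed. Now $W\approx1/\mu_q$ and $[\,\cdot\,]\approx|\cdot|_D$, and \eqref{equiv} follows. Finally choose $\Lambda_0$ small and use Young's inequality to obtain \eqref{linest}.
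\end{proof}

From now on $c_0$ is fixed so that $\bar\theta\,\eta(U|\bU)\ge2c_0|\tU|^2$ and $\Sigma(U)\ge2c_0I$, where $\eta(U|\bU)$ is defined below.

\subsection{Lower order energy estimates}

\begin{proposition}\label{prop.low}
If $\varsigma$ is small, then
\begin{equation}\label{low}
\sup_{[T,\tau_1]}\cE_0+\int_T^{\tau_1}(\cD_0+\cG)\,d\tau\le C\big(\cE_0(T)+T^{-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the sources.} From \eqref{ab0} and \eqref{prof}--\eqref{Qest},
\begin{multline*}
\sum_{j=0,1}\big(|\partial_y^ja_0|+|\partial_y^jb_0|_{D'}\big)+\Lambda|\tU|\\
\le C\varsigma\big(|\tU_y|+|g|_D+|g_y|_D\big)+C\tau^{-1}|\tU|+\sum_{j=0,1}\big(|\partial_y^jS_0|+|\partial_y^jS_1|_{D'}\big).
\end{multline*}
Since $\|\tU\|\le1$, Proposition \ref{prop.lin} yields
\begin{equation}\label{low1}
\dt\cH[\tU,g]+\int\Sigma(U)\tU_y\cdot\cV g\,dy+c\,\cD_0\le C\tau^{-2}.
\end{equation}

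\emph{Step 2: the relative entropy.} Put
\begin{gather*}
\eta(U|\bU)=\eta(U)-\eta(\bU)-\eta'(\bU)\cdot\tU,\qquad A(U|\bU)=A(U)-A(\bU)-A'(\bU)\tU,\\
J(U|\bU)=J(U)-J(\bU)-\eta'(\bU)\cdot\big(A(U)-A(\bU)\big)=u_1\eta(U|\bU)+\tilde u_1\tilde p/\bar\theta .
\end{gather*}
The equations for $U$ and $\bU$ and the symmetry of $\eta''A'$ give
\begin{multline*}
\partial_\tau\eta(U|\bU)+\partial_yJ(U|\bU)+(\eta'(\bU))_y\cdot A(U|\bU)\\
=-\big(\eta'(U)-\eta'(\bU)\big)\cdot\cV g_y-\big(\eta'(U)-\eta'(\bU)-\eta''(\bU)\tU\big)\cdot\cV\bG_y-\eta''(\bU)\tU\cdot S_0 .
\end{multline*}
We multiply by $\bar\theta$ and integrate, using
\[
\partial_y\big[\bar\theta\big(\eta'(U)-\eta'(\bU)\big)\big]=\Sigma(U)\tU_y+O\big(|\tU||\tU_y|+\tau^{-1}|\tU|\big).
\]
With \eqref{prof} and \eqref{sob} we find
\begin{equation}\label{low2}
\dt\int\bar\theta\,\eta(U|\bU)-\int\Sigma(U)\tU_y\cdot\cV g+\int\mathcal Q\le C\varsigma\cD_0+C\tau^{-3/2}\|\tU\|+C\tau^{-2},
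\end{equation}
where $\mathcal Q=\bar\theta(\eta'(\bU))_y\cdot A(U|\bU)-\bar\theta_\tau\eta(U|\bU)-\bar\theta_yJ(U|\bU)$.

We now compute $\mathcal Q$. The last four components of $\eta'$ are $(u/\theta,-1/\theta)$, the flux $A_0$ is linear, and $\bar u_2=\bar u_3=0$ by Lemma \ref{lem.res}. Therefore
\begin{align*}
\mathcal Q&=\bar u_{1y}A_1(U|\bU)+\frac{\bar\theta_y}{\bar\theta}\big\{A_4(U|\bU)-\bar u_1A_1(U|\bU)-\tilde u_1\tilde p\big\}\\
&\quad-(\bar\theta_\tau+u_1\bar\theta_y)\,\eta(U|\bU).
\end{align*}
Let $\alpha_0=\tilde\rho/\bar\rho$, $\alpha=(\alpha_1,\alpha_2,\alpha_3)=\tilde u/\bar\theta^{1/2}$ and $\alpha_4=\tilde\theta/\bar\theta$. Up to $O(|\tU|^3)$,
\begin{align*}
A_1(U|\bU)&=\bar\rho\bar\theta\big(\alpha_1^2-\tfrac13|\alpha|^2\big),&
A_4(U|\bU)-\bar u_1A_1(U|\bU)&=\tfrac52\bar\rho\bar\theta^{3/2}\alpha_1\alpha_4,\\
\eta(U|\bU)&=\tfrac12\bar\rho\big(\alpha_0^2+|\alpha|^2+\tfrac32\alpha_4^2\big),&
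\tilde u_1\tilde p&=\bar\rho\bar\theta^{3/2}\alpha_1(\alpha_0+\alpha_4).
\end{align*}
By \eqref{curve} and Lemma \ref{lem.res}, up to $O(\tau^{-3/2})$,
\[
\bar u_{1y}=\tfrac34w_y,\qquad \bar\theta_y=\tfrac{2}{\sqrt{15}}\bar\theta^{1/2}\bar u_{1y},\qquad \bar\theta_\tau+\bar u_1\bar\theta_y=-\tfrac23\bar\theta\,\bar u_{1y}.
\]
Consequently
\[
\mathcal Q=\tfrac34\bar\rho\bar\theta\,w_y\Big\{\alpha_1^2+\tfrac13\alpha_0^2+\tfrac12\alpha_4^2+\tfrac2{\sqrt{15}}\alpha_1\big(\tfrac32\alpha_4-\alpha_0\big)\Big\}+O\big(w_y|\tU|^3+\tau^{-3/2}|\tU|^2\big).
\]
Since $(\frac32\alpha_4-\alpha_0)^2\le\frac{15}2(\frac13\alpha_0^2+\frac12\alpha_4^2)$, the expression in braces is at least $(1-2^{-1/2})(\alpha_1^2+\frac13\alpha_0^2+\frac12\alpha_4^2)$. Thus, whatever the strength of the wave,
\begin{equation}\label{low3}
\int\mathcal Q\,dy\ge c\int w_y|(\tilde\rho,\tilde u_1,\tilde\theta)|^2dy-C\varsigma\cG-C\tau^{-3/2}\|\tU\|^2 .
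\end{equation}

\emph{Step 3: the transverse velocity.} The subscript $\perp$ denotes the components $2$ and $3$. By Lemma \ref{lem.res}, $(\cV\bG)_\perp=0$, so
\[
\partial_\tau\big(\tfrac12\rho|u_\perp|^2\big)+\partial_y\big(\tfrac12\rho u_1|u_\perp|^2\big)=-u_\perp\cdot(\cV g_y)_\perp .
\]
We multiply by $w$ and integrate. Here $w_\tau+u_1w_y=-(w-u_1)w_y+O(\tau^{-3/2})$, and $w-u_1\ge\mathsf c_-/2$. Also $|(wu_\perp)_y|\le C(|\tU_y|+\tau^{-1}|\tU|)$. Hence
\begin{equation}\label{low4}
\frac12\dt\int w\rho|u_\perp|^2+c\int w_y|u_\perp|^2\le C\cD_0+C\tau^{-3/2}\|\tU\|^2 .
\end{equation}

\emph{Step 4.} Add \eqref{low1}, \eqref{low2} and a small fixed multiple of \eqref{low4}. The terms with $\Sigma$ cancel. By \eqref{low3} and \eqref{equiv}, for small $\varsigma$ we obtain a functional $\widetilde\cE_0\approx\cE_0$ with
\[
\dt\widetilde\cE_0+c(\cD_0+\cG)\le C\tau^{-3/2}\cE_0^{1/2}+C\tau^{-2}.
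\]
The integral of the right side is at most $CT^{-1/2}\sup\cE_0^{1/2}+CT^{-1}$. Young's inequality gives \eqref{low}.
\end{proof}

\subsection{High order energy estimates}

\begin{proposition}\label{prop.high}
If $\varsigma$ is small, there is a functional $\widetilde\cE_1\approx\cE_1$ such that
\begin{equation}\label{high}
\dt\widetilde\cE_1+c\,\cD_1\le C\big(\tau^{-1}+\cE_1^{2/3}\big)(\cD_0+\cG)+C\tau^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\widetilde\cE_1=\cH[\tU_y,g_y]+\frac12\int\Sigma(U)\tU_y\cdot\tU_y\,dy$. Since $\Sigma A'$ is symmetric, the first equation of \eqref{lin} for $(\tU_y,g_y)$ gives
\[
\frac12\dt\int\Sigma\tU_y\cdot\tU_y-\int\Sigma\tU_{yy}\cdot\cV g_y\le C\int|\tU_y|\big\{\Lambda(|\tU_y|+|g_y|_*)+|a_1|\big\}.
\]
Adding \eqref{linest}, we get
\begin{multline}\label{high1}
\dt\widetilde\cE_1+c\,\cD_1\le C\int|\tU_y|\big\{\Lambda(|\tU_y|+|g_y|_*)+|a_1|\big\}dy\\
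+C\big(\|\Lambda\tU_y\|^2+\|a_1\|_{H^1}^2+\|b_1\|_{H^1D'}^2\big).
\end{multline}
Put $\mathcal Y=\tau^{-1}\|\tU_y\|^2+\|\tU_y\|_{L^3}^3$, and let $\lambda>0$ be small. By \eqref{sob} and Young's inequality,
\begin{equation}\label{high2}
\int\Lambda|\tU_y|\big(|\tU_y|+|g_y|_*\big)dy+\|\Lambda\tU_y\|^2\le(\lambda+C\varsigma)\cD_1+C_\lambda\mathcal Y .
\end{equation}
The second bound in \eqref{prof} gives
\[
|a_1|\le C\big(\tau^{-1}+|\tU_y|\big)|\tU_y|+C\big(\tau^{-1}\sqrt{w_y}+\tau^{-2}\big)|\tU|+|\partial_yS_0| .
\]
To the last two terms we apply $|\tU_y|\,z\le\tau^{-1}|\tU_y|^2+\tau z^2$, and obtain
\begin{equation}\label{high3}
\int|\tU_y||a_1|\,dy\le C\big(\mathcal Y+\tau^{-1}\cG+\tau^{-3}\big).
\end{equation}
Next, differentiating \eqref{ab0} and \eqref{abplus} and using \eqref{prof}--\eqref{Qest},
\begin{align*}
\sum_{j=0,1}\big(|\partial_y^ja_1|+|\partial_y^jb_1|_{D'}\big)
&\le C\varsigma\big(|\tU_{yy}|+|g_y|_D+|g_{yy}|_D\big)+C\big(\tau^{-1}+|\tU_y|\big)|\tU_y|\\
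&\quad+C\big(\tau^{-1}+|\tU_y|+|\tU_{yy}|+|g_y|_X+|g_{yy}|_X\big)|g|_D\\
&\quad+C\tau^{-3/2}|\tU|+\sum_{j=1,2}\big(|\partial_y^jS_0|+|\partial_y^jS_1|_{D'}\big).
\end{align*}
The second line collects the terms in which $g$ is not differentiated. They come from $(L_U)_yg$, from $Q(g,g)$, and from $Q(\bG,g)+Q(g,\bG)$. Since $\|g\|_{L^\infty D}^2\le C\cD_0$,
\begin{equation}\label{high4}
\|a_1\|_{H^1}^2+\|b_1\|_{H^1D'}^2\le C\big\{\varsigma^2\cD_1+\mathcal Y+(\tau^{-2}+\cE_1)\cD_0+\tau^{-3}\big\}.
\end{equation}
Finally, for every $\lambda'>0$,
\[
\|\tU_y\|_{L^3}^3\le C\|\tU_y\|^{5/2}\|\tU_{yy}\|^{1/2}\le\lambda'\cD_1+C_{\lambda'}\cE_1^{2/3}\cD_0 .
\]
Insert \eqref{high2}--\eqref{high4} in \eqref{high1}, and choose $\lambda$, $\lambda'$ and $\varsigma$ small, in this order. Since $\cE_1\le\cE_1^{2/3}$, we obtain \eqref{high}.
\end{proof}

\subsection{Weighted energy estimates}
For $\gamma<-2$ the dissipation does not control the energy with the same velocity weight. This is why two exponents are used. A superscript $(q_1)$ marks the functionals with exponent $q_1$; those without it have exponent $q<q_1$.

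\begin{proposition}\label{prop.time}
Assume \eqref{apriori} with exponent $q_1$ and small $\varsigma$. Assume also that
\begin{equation}\label{init}
\cE_0^{(q_1)}(T)\le C_0T^{-1},\qquad \cE_1^{(q_1)}(T)\le C_0T^{-2}.
\end{equation}
Then, with $C$ depending on $C_0$,
\begin{gather}
\sup_{[T,\tau_1]}\big(\cE_0^{(q_1)}+\cE_1^{(q_1)}\big)+\int_T^{\tau_1}\big(\cD_0^{(q_1)}+\cD_1^{(q_1)}+\cG+\cE_1\big)d\tau\le CT^{-1},\label{closed}\\
\sup_{[T,\tau_1]}\ \min(\tau,T^2)\,\cE_1\le CT^{-1}.\label{timew}
\end{gather}
\end{proposition}

\begin{proof}
With exponent $q_1$, apply \eqref{low} and then integrate \eqref{high}. This proves \eqref{closed} except for the integral of $\cE_1$. That integral is covered by $\cE_1\le C(\cD_0^{(q_1)}+\cD_1^{(q_1)})$.

Now let $m(\tau)=\min(\tau,T^2)$ and $Y=\sup_{[T,\tau_1]}m\cE_1$. We have $0\le m'\le1$ and $m\cE_1^{2/3}\le T^{2/3}Y^{2/3}$. Multiplying \eqref{high}, with exponent $q$, by $m$ gives
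\[
\dt\big(m\widetilde\cE_1\big)\le C\cE_1+C\big(1+T^{2/3}Y^{2/3}\big)(\cD_0+\cG)+C\tau^{-2}.
\]
By \eqref{init} and \eqref{closed}, $Y\le CT^{-1}+CT^{-1/3}Y^{2/3}$. Young's inequality gives $Y\le CT^{-1}$.
\end{proof}

\section{Stability and convergence rate}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}
At $\tau=T$ we have
\[
\tU=\int\psi f_0\,dv-U^\sharp(w)w_y,\qquad g=f_0-\bG-\big(M_U-M_{\cR(w)}\big),\qquad U-\cR(w)=\int\psi f_0\,dv .
\]
By Lemma \ref{lem.w}, $|w_y|\le CT^{-1}$, $\|w_y\|\le CT^{-1/2}$ and $\|w_{yy}\|_{H^1}\le CT^{-1}$ at that time. So \eqref{f0} implies \eqref{init}.

The norms $\|F-\bar F\|_{H^2X_{q_1}}$ and $\|\tU\|_{H^2}+\|g\|_{H^2X_{q_1}}$ are equivalent when either is small, because $F-\bar F=M_U-M_{\bU}+g$ and $\tU=\int\psi(F-\bar F)dv$. Suppose that the solution exists and satisfies \eqref{apriori} up to time $\tau_1$. By \eqref{closed}, these norms are at most $CT^{-1/2}$ on $[T,\tau_1]$. If $T_*$ is large, Lemma \ref{lem.local} extends the solution by a time step of fixed length, and \eqref{apriori} still holds on the longer interval. By induction the solution is global, unique and nonnegative. Proposition \ref{prop.time} gives (a).

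By (a) and Sobolev's inequality,
\[
\|\tU\|_{L^\infty}+\|g\|_{L^\infty X_q}\le C(\cE_0\cE_1)^{1/4}\le C\big(T^{-1/2}\tau^{-1/4}+T^{-1}\big)\le C\big(\tau^{-1/2}+T^{-1}\big).
\]
Lemmas \ref{lem.w} and \ref{lem.res} give $|\bar F-M_{U^R(y/\tau)}|_{X_q}\le C\tau^{-1/2}$. Here $y/\tau=x/(t+\delta)$. Since $U^R$ is Lipschitz and is constant on each side of a bounded interval,
\[
\Big|U^R\Big(\frac{x}{t+\delta}\Big)-U^R\Big(\frac xt\Big)\Big|\le\frac{C\delta}{t+\delta}=\frac{CT}{\tau}.
\]
Adding these bounds and using $\tau^{-1/2}\le T/\tau+1/T$, we obtain \eqref{rate}. Estimate \eqref{sharp} is a special case.

Finally, $\widetilde\cE_1$ is integrable on $[T,\infty)$ by \eqref{closed}, and by \eqref{high} its derivative is bounded above by an integrable function. Hence $\cE_1\to0$ as $\tau\to\infty$, and all the errors above tend to $0$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Rescaling $(t,x)$ by $l$ replaces $\epsilon$ by $\epsilon/l$, so we may take $l=1$. In this proof $M$, $M'$, $L$, $\cB$, $r$, $\ell$ and $G^\sharp$ are evaluated at $\omega_+$.

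\emph{Step 1: a dual function.} The polynomial $P=(v_1-\omega_+)\,\ell\cdot\psi$ satisfies $\int PM'\varphi\,dv=\ell\cdot(A'-\omega_+)\varphi=0$. By Lemma \ref{lem.inv} with exponent $q/4$, there is $\chi$ with $|\sqrt{\mu_{q/4}}\,\chi|_\sigma<\infty$ and
\begin{equation}\label{dual}
\int(Lk)\chi\,dv=\int kP\,dv\qquad\text{for all }k\in D_{q/4}.
\end{equation}
With $\sigma$ and $\xi$ as in \eqref{QM}, this says that
\[
\nabla\cdot(\sigma\nabla\chi)=P+\sigma\xi\cdot\nabla\chi+\Phi^{ij}*(\partial_iM\,\partial_j\chi)+\beta^i*(M\partial_i\chi).
\]
By \eqref{conv}, the two convolutions belong to $L^2$ with a polynomial weight. The matrices $\sigma$, $\sigma^{-1}$ and $\nabla\sigma$ are polynomially bounded, so the interior $H^2$ estimate on a unit ball has a constant that is polynomial in its center. Summing over such balls gives $\chi\in H^2(\mu_{q/2}\,dv)$.

Again by \eqref{conv}, and by $H^1\subset L^6$, the form
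\[
\int Q(F_1,F_2)\chi\,dv=\int F_2\big\{(\Phi*F_1):\nabla^2\chi+2(\beta*F_1)\cdot\nabla\chi\big\}dv
\]
is bounded by $C|F_1|_{X_q}|F_2|_{X_q}\|\chi\|_{H^2(\mu_{q/2}dv)}$. By density, $\chi$ and $\psi$ may be used as test functions in $v$, and \eqref{dual} and the conservation laws hold for $k\in X_q$.

\emph{Step 2: the equation near the edge.} Let $\varrho\sqrt\epsilon$ be the essential supremum in the theorem. We may assume $\varrho\le1$. Put
\[
f=\frac{F-M}{\sqrt\epsilon},\qquad s=\frac{x-\omega_+t}{\sqrt\epsilon},\qquad s_-=\min(s,0).
\]
Then $f_t+v_1f_x=\epsilon^{-1}Lf+\epsilon^{-1/2}Q(f,f)$. For $1<t<2$, $|s|\le1$ and small $\epsilon$,
\begin{equation}\label{fcorner}
f=\frac{s_-}{t}M'r+O(\varrho+\sqrt\epsilon)\qquad\text{in }X_q .
\end{equation}
Let $\phi(t,s)$ be smooth with compact support in $(1,2)\times(-1,1)$. Test the equation with $\phi\,\ell\cdot\psi-\sqrt\epsilon\,\phi_s\chi$. The two terms of order $\epsilon^{-1/2}$ cancel by \eqref{dual}, and there remains
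\[
\iint\Big\{\phi_t\int f\,\ell\cdot\psi-\phi_{ss}\int f(v_1-\omega_+)\chi-\phi_s\int Q(f,f)\chi-\sqrt\epsilon\,\phi_{ts}\int f\chi\Big\}ds\,dt=0,
\]
where the inner integrals are in $v$. We have $\int(M'r)\,\ell\cdot\psi=1$. Since $(v_1-\omega_+)M'r=\cB r=LG^\sharp$, identity \eqref{dual} also gives
\[
\int(M'r)(v_1-\omega_+)\chi\,dv=\int G^\sharp P\,dv=\ell\cdot\cV G^\sharp=-\nu_+ .
\]
Inserting \eqref{fcorner}, and writing $n=\int Q(M'r,M'r)\chi\,dv$, we get
\begin{equation}\label{weakB}
\Big|\iint\Big\{\frac{s_-}{t}\big(\phi_t+\nu_+\phi_{ss}\big)-n\frac{s_-^2}{t^2}\phi_s\Big\}ds\,dt\Big|\le C_\phi(\varrho+\sqrt\epsilon).
\end{equation}

\emph{Step 3.} Take $\phi=\phi_1(t)\phi_2(s/\lambda)$ with $\int t^{-1}\phi_1\,dt=1$ and $\phi_2(0)=1$. Since $\int s_-\phi_{ss}\,ds=-\phi(t,0)$, the integral in \eqref{weakB} equals $-\nu_++O(\lambda^2)$. Fix $\lambda$ small. Then $\nu_+/2\le C_\phi(\varrho+\sqrt\epsilon)$, so $\varrho\ge c$ for small $\epsilon$. \qed

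\section{Appendix}\label{sec5}

\subsection{The collision operator}
We begin with a bilinear estimate. Bounds of this type are known, see \cite{Guo,StZ}; we include the short proof.

\begin{lemma}\label{lem.Q}
For every $q>0$ we have $|Q(F_1,F_2)|_{D_q'}\le C|F_1|_*|F_2|_{D_q}$. Moreover,
\begin{equation}\label{conv}
(\Phi*|F|)Z\cdot Z\le C|F|_*|Z|_v^2,\qquad |\beta*F|\le C|F|_*\jv^{\gamma+1}+e^{-|v|}\mathfrak b(v),
\end{equation}
for some function $\mathfrak b$ with $|\mathfrak b|_{L^3}\le C|F|_*$.
\end{lemma}

\begin{proof}
Let $z=v-v_*$, so that $\Phi(z)Z\cdot Z=|z|^\gamma|z\times Z|^2$. For $|z|\ge1$ use
\[
|z|^{\alpha}\le C\jv^{\alpha}\langle v_*\rangle^{|\alpha|}\quad(\alpha=\gamma,\gamma+1),\qquad |z\times Z|\le|v\times Z|+|v_*||Z| .
\]
For $|z|\le1$ use $e^{-|v_*|}\le Ce^{-|v|}$, the fact that $|z|^{\gamma+2}\in L^2$ and $|z|^{\gamma+1}\in L^{6/5}$ on the unit ball, and Young's inequality. This proves \eqref{conv}.

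If $F_2=\sqrt{\mu_q}\,h$, then
\[
\int Q(F_1,F_2)\frac{h'}{\sqrt{\mu_q}}=-\int\Big\{(\Phi*F_1)\big(\nabla h-\tfrac q2vh\big)-(\beta*F_1)h\Big\}\cdot\big(\nabla h'+\tfrac q2vh'\big).
\]
Here $\int|\nabla h\pm\frac q2vh|_v^2\le C|h|_\sigma^2$ and $|\jv^{\gamma/2}h|_{L^6}\le C|h|_\sigma$. By \eqref{conv} and the Cauchy-Schwarz and H\"older inequalities, the integral is at most $C|F_1|_*|h|_\sigma|h'|_\sigma$.
\end{proof}

Write $M=M_U$. Since $\Phi(z)z=0$,
\begin{equation}\label{QM}
Q(M,k)=\nabla\cdot\big(\sigma(\nabla k+\xi k)\big),\qquad \sigma=\Phi*M,\qquad \xi=(v-u)/\theta .
\end{equation}
We use two facts from \cite{DL,Guo}. They are stated there for one Maxwellian, and they hold uniformly on $\cK$ by translation and dilation.
\begin{itemize}
\item[(F1)] The matrix $\sigma$ is positive definite. It has an eigenvalue $\sigma_\parallel$ in the direction $v-u$ and an eigenvalue $\sigma_\perp$ on the orthogonal plane, and $\sigma Z\cdot Z\approx|Z|_v^2$.
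\item[(F2)] For microscopic $k$, $-\int(L_Uk)\,k/M\,dv\ge c\,|k/\sqrt M|_\sigma^2$.
\end{itemize}
From $\sigma Z\cdot Z=\int|v-v_*|^\gamma|(v-v_*)\times Z|^2M(v_*)\,dv_*$ one reads off
\begin{equation}\label{eig}
\sigma_\parallel\sim2\rho\theta|v|^\gamma,\qquad \sigma_\perp\sim\rho|v|^{\gamma+2}\qquad\text{as }|v|\to\infty .
\end{equation}

\begin{lemma}\label{lem.W}
Let $0<q<q_*$ and $U\in\cK$. For $\kappa>0$ put
\[
N=\theta^{-1}M+\kappa\mu_{q/2},\qquad W=\frac1N+\frac\kappa{\mu_q},\qquad [k]^2=\Big|\frac k{\sqrt N}\Big|_\sigma^2+\kappa|k|_{D_q}^2 .
\]
There is $\kappa_0\in(0,1)$ such that the following hold for $\kappa\le\kappa_0$ and $k\in D_q$. In {\rm(i)--(iii)} the constants do not depend on $\kappa$ or $U$.
\begin{itemize}
\item[(i)] $-\int Q(M,k)\,k/\mu_q\,dv\ge c|k|_{D_q}^2-C|k|_*^2$.
\item[(ii)] $W\ge c/\mu_{q/2}$ and $|k|_{D_{q/2}}\le C[k]$. If $k$ is microscopic, then
\begin{equation}\label{coer}
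-\int(L_Uk)\,kW\,dv\ge c\,[k]^2 .
\end{equation}
\item[(iii)] For polynomials $P$ of degree at most $3$ with bounded coefficients, and for $\varphi\in\R^5$,
\begin{gather}
\Big|\int k\,PMW\,dv-\theta\int kP\,dv\Big|\le C\sqrt\kappa\,[k],\label{orth1}\\
\Big|\int(L_Uk)(M_U'\varphi)W\,dv\Big|\le C\sqrt\kappa\,[k]\,|\varphi| .\label{orth2}
\end{gather}
\item[(iv)] For fixed $\kappa$, the function $W\mu_q-\kappa$ is positive, belongs to the Schwartz class and depends smoothly on $U$. Moreover $[k]\approx|k|_{D_q}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the local part.} Let $n$ be one of the functions $N$ and $\mu_q$. Put $\zeta=-\frac12\nabla\ln n$, $k=\sqrt n\,h$ and $k'=\sqrt n\,h'$. By \eqref{QM},
\begin{equation}\label{form}
-\int Q(M,k)\frac{k'}{n}=\int\sigma\big(\nabla h+(\xi-\zeta)h\big)\cdot(\nabla h'+\zeta h').
\end{equation}
For $k'=k$, an integration by parts turns the right side into
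\begin{equation}\label{pot}
\int\sigma\nabla h\cdot\nabla h+\Pi h^2,\qquad \Pi=\sigma\zeta\cdot(\xi-\zeta)-\tfrac12\nabla\cdot(\sigma\xi).
\end{equation}
Here $\nabla\cdot(\sigma\xi)=-\beta^i*\partial_iM=O(\jv^{\gamma+1})$.

For $n=\mu_q$ we have $\zeta=qv/2$. The component of $v$ orthogonal to $v-u$ has length at most $|u|$, so \eqref{eig} gives
\[
\sigma\zeta\cdot(\xi-\zeta)\ge q\rho|v|^{\gamma+2}\Big(1-\frac q4\big(2\theta+|u|^2\big)-o(1)\Big).
\]
The same holds with $q/2$ in place of $q$. For $n=N$, the vector $\zeta$ is a convex combination of $\xi/2$ and $qv/4$. The function $\zeta\mapsto\sigma\zeta\cdot(\xi-\zeta)$ is concave, and at $\xi/2$ it equals $\frac14\sigma\xi\cdot\xi$. By \eqref{K}, in both cases there is $R$, independent of $\kappa$ and $U$, such that
\begin{equation}\label{potbound}
\Pi\ge c\jv^{\gamma+2}\quad\text{for }|v|\ge R,\qquad |\Pi|+|\zeta|_v^2+|\xi|_v^2\le C\jv^{\gamma+2}\quad\text{for all }v .
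\end{equation}
This proves (i). It also shows that \eqref{form} is bounded by $C|h|_\sigma|h'|_\sigma$.

\emph{Step 2: the nonlocal part.} From now on $n=N$. We have
\begin{equation}\label{nonloc}
\int Q(k,M)\frac{k'}N=\int\frac M{\sqrt N}\big\{(\Phi*k)\xi+\beta*k\big\}\cdot(\nabla h'+\zeta h').
\end{equation}
Since $M/\sqrt N\le\sqrt{\theta M}$, this is bounded by $C|k|_*|h'|_\sigma$, by \eqref{conv}. Next, $M/\mu_{q/2}$ is a Gaussian, so $(N/\mu_{q/2})^{1/2}$ is bounded and its gradient decays rapidly, uniformly in $\kappa\le1$. This gives $W\ge c/\mu_{q/2}$ and $|k|_*\le C|k|_{D_{q/2}}\le C|h|_\sigma$. In particular,
\begin{equation}\label{bdd}
\Big|\int(L_Uk)\frac{k'}N\Big|\le C|h|_\sigma|h'|_\sigma .
\end{equation}
The formula $W\mu_q-\kappa=\mu_{q/2}/(\kappa+\theta^{-1}M/\mu_{q/2})$ and the same remark prove (iv).

\emph{Step 3: coercivity.} We claim that $-\int(L_Uk)\,k/N\ge c|h|_\sigma^2$ for microscopic $k$ and small $\kappa$. If not, there are $\kappa_j\to0$, $U_j\to U$ and microscopic $k_j=\sqrt{N_j}\,h_j$ with $|h_j|_\sigma=1$ and
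\[
\limsup_{j\to\infty}\Big(-\int(L_{U_j}k_j)\frac{k_j}{N_j}\Big)\le0 .
\]
Along a subsequence, $h_j\to h$ weakly for $|\cdot|_\sigma$ and strongly in $L^2_{\rm loc}$. Since $N_j\le C\mu_{q/2}$, the functions $k_j$ converge in $|\cdot|_*$ to $k=\sqrt{M/\theta}\,h$, which is microscopic. Moreover $\zeta_j\to\xi/2$ locally uniformly. Therefore \eqref{nonloc}, with $k'=k=k_j$, passes to the limit as the pairing of a strongly and a weakly convergent sequence. The form \eqref{pot} is lower semicontinuous along the sequence, by \eqref{potbound}. Hence $-\theta\int(L_Uk)\,k/M\le0$, and $h=0$ by (F2). But then \eqref{nonloc} tends to $0$, while \eqref{pot} is at least $c-o(1)$ by (F1) and \eqref{potbound}. This contradiction proves the claim.

By (i) and Lemma \ref{lem.Q}, $-\int(L_Uk)\,k/\mu_q\ge c|k|_{D_q}^2-C|h|_\sigma^2$. Adding $\kappa$ times this inequality to the claim gives \eqref{coer} for small $\kappa$.

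\emph{Step 4: orthogonality.} Since $M=\theta(N-\kappa\mu_{q/2})$,
\[
PMW=\theta P+\frac{k'}N+\kappa\frac{PM}{\mu_q},\qquad k'=-\theta\kappa P\mu_{q/2}.
\]
We have $k'/\sqrt N=-\sqrt\kappa\,\theta P\mu_{q/4}\,(\kappa\mu_{q/2}/N)^{1/2}$. The last factor is at most $1$, and its logarithmic gradient is $O(\jv)$. So $k'/\sqrt N$ and its gradient are bounded by $\sqrt\kappa$ times a fixed Gaussian. Also $\kappa|k|_{D_q}\le\sqrt\kappa\,[k]$. This gives \eqref{orth1}.

For \eqref{orth2} take $P=\psi\cdot\eta''\varphi$. The term $\theta P$ contributes nothing, because $L_Uk$ is microscopic. The other two terms are bounded by \eqref{bdd} and Lemma \ref{lem.Q}.
\end{proof}

\begin{lemma}\label{lem.inv}
Let $0<q<q_*$ and $U\in\cK$.
\begin{itemize}
\item[(i)] $L_U$ is an isomorphism between the microscopic subspaces of $D_q$ and $D_q'$, and its inverse depends smoothly on $U$.
\item[(ii)] If $P$ is a polynomial with $\int PM_U'\,dv=0$, there is $\chi$ with $\mu_q\chi\in D_q$ and $\int(L_Uk)\chi\,dv=\int kP\,dv$ for all $k\in D_q$.
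\item[(iii)] The function $G^\sharp$ in \eqref{Gsharp} is smooth from $[\omega_-,\omega_+]$ into $D_q$ for every $q<q_*$, and $\nu>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\kappa\le\kappa_0$. The form $-\int(L_Uk)\,k'W$ is bounded and coercive on the microscopic subspace of $D_q$. Every $\chi$ with $\mu_q\chi\in D_q$ can be written as $k'W+\varphi\cdot\psi$ with $k'$ microscopic, because the matrix $\int\psi\otimes\psi\,W^{-1}dv$ is invertible. So the Lax-Milgram theorem gives the isomorphism in (i). Smoothness holds because $U\mapsto L_U$ is smooth in the operator norm, by Lemma \ref{lem.Q}.

The transposed form gives $\chi=k'W$ satisfying the identity in (ii) for microscopic $k$. For $k=M_U'\varphi$ both sides vanish. This proves (ii).

The solutions $G^\sharp$ obtained for different $q$ coincide, by uniqueness. They are not zero, by \eqref{burnett} and $du_1\,r=\frac34$. By \eqref{orth1} and \eqref{coer},
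\[
\Sigma r\cdot\cV G^\sharp\le\int(\cB r)\,G^\sharp W+C\sqrt\kappa\,[G^\sharp]\le-c|G^\sharp|_{D_{q/2}}^2+C\kappa .
\]
Letting $\kappa\to0$ gives $\nu>0$.
\end{proof}

\subsection{The approximate rarefaction wave}
For large $\tau$, we say that a function $f(\tau,y)$, possibly with values in a Banach space, belongs to $\cO_n$ if for every $j\ge0$
\[
|\partial_y^jf|\le C_j\,\tau^{-n-j/2}\exp\Big(-\frac{\operatorname{dist}(y,[\omega_-\tau,\omega_+\tau])}{\sqrt\tau}\Big).
\]
In that case $\|\partial_y^jf\|\le C_j\tau^{1/2-n-j/2}$. Clearly $\partial_y\cO_n\subset\cO_{n+1/2}$ and $\cO_n\cO_{n'}\subset\cO_{n+n'}$. Once we know that $w_y\in\cO_1$, each class is also preserved under multiplication by smooth functions of $(w,w_y)$.

\begin{lemma}\label{lem.w}
For large $\tau$ we have $\omega_-<w<\omega_+$, $w_y>0$, and
\begin{gather*}
w_y\in\cO_1,\qquad w_{yy}^2\le C\tau^{-2}w_y,\qquad |w-\omega^R(y/\tau)|\le C\tau^{-1/2},\\
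w_\tau+ww_y-\nu(w)w_{yy}\in\cO_2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\Omega<\min(s,0)$ and $\Omega'=\Omega(\Omega-s)>0$. Differentiating the last identity shows that $w^\pm_\tau+w^\pm w^\pm_y=\nu_\pm w^\pm_{yy}$. The formula $-1/\Omega(s)=\int_0^\infty e^{sz-z^2/2}dz$ gives
\[
\Big|\frac{d^j}{ds^j}(\Omega-s)\Big|\le C_j\langle s\rangle^{-1-j}\qquad(s\le0).
\]
For $s\ge0$ we have $|\Omega^{(j)}|\le C_j\langle s\rangle^je^{-s^2/2}$ and $\Omega'\ge ce^{-s^2/2}$. Therefore $(\Omega'')^2\le C\Omega'$ and $|\Omega-\min(s,0)|\le C$. Moreover $\Omega'$ and $\Omega\Omega''$ are bounded together with all their derivatives, and these decay like Gaussians as $s\to+\infty$.

Suppose that $y/\tau$ lies to the right of the middle third of $[\omega_-,\omega_+]$. Then $w=w^+$, and
\[
w_y=\tau^{-1}\Omega',\qquad w_{yy}=(2\nu_+)^{-1/2}\tau^{-3/2}\Omega'',\qquad (w-\omega_+)w_{yy}=\tau^{-2}\Omega\Omega'' .
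\]
The residual $(\nu_+-\nu(w))w_{yy}$ is a smooth function of $w$ times the last quantity. The stated bounds follow in this region, and the left region is symmetric.

In the middle third both arguments of $\Omega$ are below $-c\sqrt\tau$. So $e=w-y/\tau$ satisfies $\partial_\tau^i\partial_y^je=O(\tau^{-1-i-j})$. Hence $w_y\approx\tau^{-1}$ and $w_{yy}=O(\tau^{-3})$. The quantity
\[
w_\tau+ww_y=e_\tau+\frac y\tau e_y+\frac e\tau+ee_y
\]
is $O(\tau^{-2})$, and each $y$-derivative gains a factor $\tau^{-1}$. This proves the bounds there.

Finally, $w$ increases from $\omega_-$ at $y=-\infty$ to $\omega_+$ at $y=+\infty$.
\end{proof}

\begin{lemma}\label{lem.res}
For every $q<q_*$ we have $\bG\in\cO_1$ with values in $D_q$, and
\[
\bU-\cR(w)\in\cO_1,\qquad \bU_y-rw_y\in\cO_{3/2},\qquad \bU_\tau+wrw_y\in\cO_{3/2},\qquad S_0\in\cO_2 .
\]
Moreover $S_1\in\cO_{3/2}$ with values in $D_q'$. The bounds \eqref{prof} hold, $\bar u_\perp=0$ and $(\cV\bG)_\perp=0$.
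\end{lemma}

\begin{proof}
By Lemma \ref{lem.w}, modulo $\cO_2$ we have $w_\tau=-ww_y+\nu w_{yy}$ and $w_{y\tau}=-ww_{yy}$. Hence, modulo $\cO_2$,
\begin{gather*}
\bU_\tau=-wrw_y+(\nu r-wU^\sharp)w_{yy},\qquad \bU_y=rw_y+U^\sharp w_{yy},\\
A(\bU)_y=wrw_y+A'(\cR(w))U^\sharp w_{yy},\qquad \cV\bG_y=\cV G^\sharp w_{yy}.
\end{gather*}
By \eqref{Usharp}, $S_0\in\cO_2$.

In $S_1$, the terms $\bG_\tau$, $v_1\bG_y$, $M_{\bU}'\cV\bG_y$ and $Q(\bG,\bG)$ belong to $\cO_{3/2}$. For the first two we use Lemma \ref{lem.inv}(iii) with an exponent larger than $q$. Modulo $\cO_{3/2}$, the remaining terms equal $(\cB_{\cR(w)}r-L_{\cR(w)}G^\sharp)w_y=0$.

Since $\bU_{yy}=rw_{yy}$ modulo $\cO_2$, all the bounds in \eqref{prof} now follow from Lemma \ref{lem.w}.

By uniqueness, $G^\sharp$ is invariant under $(v_2,v_3)\to(-v_2,-v_3)$, so $(\cV G^\sharp)_\perp=0$. The transverse rows of \eqref{Usharp} then read $(u_1-\omega)U^\sharp_\perp=0$. Thus $U^\sharp_\perp=0$ and $\bar u_\perp=0$.
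\end{proof}

\subsection{Local existence}\label{sec.local}
We use the usual energy identity for kinetic Fokker-Planck operators, cf.\ \cite{Deg}. If $k\in L^2_\tau L^2(D\cap X)$ and $k_\tau+v_1k_y\in L^2_\tau L^2D'$, then $k\in C_\tau L^2X$ and
\[
\frac12\dt\|k\|_{L^2X}^2=\iint(k_\tau+v_1k_y)\frac{k}{\mu_q}.
\]
To see this, mollify in $y$ and cut off radially in $v$. Both operations commute with $\partial_\tau+v_1\partial_y$ and are uniformly bounded on $L^2D$ and $L^2D'$. The identities with weight $W$ in Proposition \ref{prop.lin} follow by applying this to $\sqrt{W\mu_q}\,k$ and $\sqrt{W\mu_q}\,h$. That is allowed by Lemma \ref{lem.W}(iv), since $U$ is Lipschitz.

\begin{lemma}\label{lem.local}
Let $0<q<q_*$. There are $\varsigma_0,\tau_\sharp,C>0$ with the following property. If the data at time $\tau_0$ satisfy
\[
d_0:=\tau_0^{-1}+\|(F-\bar F)(\tau_0)\|_{H^2X}\le\varsigma_0,
\]
then $F_\tau+v_1F_y=Q(F,F)$ has a solution on $I=[\tau_0,\tau_0+\tau_\sharp]$ with $\|F-\bar F\|_{\cX(I)}\le Cd_0$. It is unique in the class \eqref{class}, and it is nonnegative if $F(\tau_0)\ge0$.
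\end{lemma}

\begin{proof}
The function $f=F-\bar F$ must solve
\begin{equation}\label{feq}
f_\tau+v_1f_y-Q(M_{\bU},f)=Q(f,\bar F)+Q(\bG+f,f)-M_{\bU}'S_0-S_1 .
\end{equation}
Consider first the linear problem with a given right side $b\in L^2(I;H^2D')$, where $|I|\le1$. Lemma \ref{lem.W}(i) and J.-L.~Lions' variational theorem give a solution in $L^2(I;L^2(D\cap X))$. The energy identity gives uniqueness. Applied to difference quotients in $y$, with the commutators bounded by Lemma \ref{lem.Q}, it also gives
\[
\|f\|_{\cX(I)}\le C\big(\|f(\tau_0)\|_{H^2X}+\|b\|_{L^2(I;H^2D')}\big),
\]
with $C$ independent of $\tau_0$.

By Lemmas \ref{lem.Q} and \ref{lem.res}, the following bounds hold in the norm of $L^2(I;H^2D')$:
\begin{align*}
\|Q(f,\bar F)\|&\le C|I|^{1/2}\|f\|_{\cX},& \|Q(\bG,f)\|&\le C\tau_0^{-1}\|f\|_{\cX},\\
\|Q(f,f')\|&\le C\|f\|_{\cX}\|f'\|_{\cX},& \|M_{\bU}'S_0+S_1\|&\le C\tau_0^{-1}.
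\end{align*}
For small $\tau_\sharp$ and $\varsigma_0$, the contraction principle solves \eqref{feq} in a ball of radius $Cd_0$. Any other solution in the class \eqref{class} is small in $\cX$ on a short interval after a time at which the two solutions agree. The same bounds therefore give uniqueness.

Let $F_-=\min(F,0)$. On the set $\{F<0\}$ we have $M_{\bU}\le|\bG+f|$, so $F_-\in L^\infty_\tau L^2X\cap L^2_\tau L^2D$. Test the equation with $F_-/\mu_q$, using cutoffs in $y$ and $v$. Lemma \ref{lem.W}(i) and Lemma \ref{lem.Q} give
\begin{align*}
\frac12\dt\|F_-\|_{L^2X}^2&=\iint Q(M_{\bU}+\bG+f,F_-)\frac{F_-}{\mu_q}\\
&\le-(c-C\varsigma_0)\|F_-\|_{L^2D}^2+C\|F_-\|_{L^2X}^2 .
\end{align*}
Gronwall's inequality shows that $F_-=0$ if $F_-(\tau_0)=0$.
\end{proof}

\end{document}
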